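# A short proof of the un-inverted Parisi formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourrat showed that the limit free energy of the mixed $p$-spin model is a supremum over bounded martingales, attained at exactly one martingale. We deduce this from the Parisi formula for finitely supported measures, using Itô's formula and Gronwall's lemma. One quadratic estimate gives the value of the supremum, existence and uniqueness of the maximizer, and a stability bound. The proof needs no minimax theorem, weak compactness, change of probability space, Parisi measure, or theory of weak solutions of the Parisi equation.

## 1. The theorem

Let $h\in\mathbb R$, and let $\xi(r)=\sum_{p\ge2}\beta_p^2r^p$ be finite for all $r\in\mathbb R$. Let $H_N'$ be the centered Gaussian field with covariance $\mathbb E[H_N'(\sigma)H_N'(\tau)]=N\xi(\sigma\cdot\tau/N)$. The limit free energy is
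$$
f=\lim_{N\to\infty}\frac1N\,\mathbb E\log\Big(2^{-N}\sum_{\sigma\in\{-1,1\}^N}e^{H_N'(\sigma)+h\sum_i\sigma_i}\Big).
$$
Put $\phi(x)=\log\cosh(x+h)$ and $\phi^*(a)=\sup_x(ax-\phi(x))$. The function $\phi^*$ is $+\infty$ outside $[-1,1]$. On $[-1,1]$ it is the continuous function
$$
\phi^*(a)=\tfrac12\big[(1+a)\log(1+a)+(1-a)\log(1-a)\big]-ah .
$$

Fix any probability space with a complete filtration $(\mathcal F_t)_{t\in[0,1]}$ and an $(\mathcal F_t)$-Brownian motion $W$. The filtration may be larger than that of $W$. Martingales are identified up to modification. Set
$$
B_t=\int_0^t\sqrt{\xi''(s)}\,dW_s,\qquad T=\int_0^1\xi''(s)\,ds,\qquad K=2(1+Te^{2T}).
$$
For a bounded martingale $\alpha$, define
$$
J(\alpha)=\mathbf E\big[\alpha_1B_1-\phi^*(\alpha_1)\big]-\frac12\sup_{t\in[0,1]}\int_t^1\xi''(s)\big(s-\mathbf E\alpha_s^2\big)\,ds .
$$

**Theorem 1.** *We have $f=\sup_\alpha J(\alpha)$, where the supremum is over all bounded martingales. It is attained at exactly one martingale $\bar\alpha$. Moreover, every bounded martingale $\alpha$ satisfies*
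$$
\mathbf E\big[(\alpha_1-\bar\alpha_1)^2\big]\le K\big(f-J(\alpha)\big).\tag{1}
$$

### Previous work

Apart from (1), this is the main theorem of Mourrat [12]. His proof starts from the Parisi formula and the stochastic control representation of the Parisi functional [1, 3, 10]. It applies a minimax theorem on a compact convex subset of $\mathbb R\times L^1$. It then enlarges the probability space to realize convex combinations by martingales, and changes the space again to obtain a maximizer as a weak limit. Finally, it identifies this maximizer through the Parisi measure and transfers it back to the given space.

Later work extends the formula through convex duality. Issa [9] gives a related formula for vector spins. Chen, Issa and Mourrat [5] treat convex multi-species models, including uniqueness of the optimal martingale. Boursier and Mourrat [2] treat non-convex multi-species Ising models. A version for the ground state, whose proof also changes the probability space, is in [4].

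One can shorten [12] by combining its Lemma 2.2 with the first-order characterization of the Parisi measure, due to Chen [6, Theorem 2] and Jagannath and Tobasco [11, Corollary 3.6]. That route still rests on the Parisi equation for general measures, the existence of a minimizer, and a formula for the derivative of the Parisi functional.

### What is new

The proof below avoids the machinery of both routes. Its only input beyond textbook facts is the Parisi formula, which is also the starting point of [12], and we need it only for finitely supported measures.

The new step is to keep the remainder in the verification argument. This gives a quadratic estimate that is uniform in the measure (Lemma 2). The estimate implies that the martingales attached to any minimizing sequence in the Parisi formula form a maximizing sequence for $J$. It also implies that this sequence is Cauchy. The bound (1), which I have not found in the literature, follows in the limit.

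The Itô computation in Lemma 2 is the verification argument of [1, 10]. The functional $\Gamma$ below and the use of Fenchel's inequality come from [12], which proves Lemma 2 with uniqueness of the maximizer in place of the quadratic term. Lemma 3 is a quantitative form of the first-order condition of [6, 11], obtained here by one Frank–Wolfe step [7].

Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 shows that the same two lemmas give the other two theorems of [12].

## 2. Setup

### The Parisi formula

For a probability measure $\mu$ on $[0,1]$, write $w_\mu(t)=\xi''(t)\,\mu[0,t]$. Until Section 4, **all measures are finitely supported**.

We recall Parisi's recursion for $\Phi=\Phi_\mu$. Choose points $0=t_0<\dots<t_k=1$ that include the atoms of $\mu$. Set $\Phi(1,x)=\log\cosh x$. Given $F=\Phi(t_{j+1},\cdot)$, let $m=\mu[0,t_j]$ and define, for $t\in[t_j,t_{j+1}]$,
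$$
\Phi(t,x)=\frac1m\log\mathbb E\,e^{mF(x+Z)},\qquad Z\sim N\big(0,\xi'(t_{j+1})-\xi'(t)\big).
$$
For $m=0$ this means $\mathbb EF(x+Z)$. The Parisi formula of Guerra, Talagrand and Panchenko [8, 14, 13] states that
$$
f=\inf_{\mu\text{ finitely supported}}\mathcal P(\mu),\qquad
\mathcal P(\mu)=\Phi_\mu(0,h)-\frac12\int_0^1t\,w_\mu(t)\,dt .\tag{2}
$$

We need a few classical properties of the recursion. Write $u=\partial_x\Phi$, and let $\langle\cdot\rangle$ be the average over $Z$ with weight proportional to $e^{mF(x+Z)}$. Then
$$
u=\langle F'\rangle,\qquad \partial_xu=\langle F''\rangle+m\big(\langle F'^2\rangle-\langle F'\rangle^2\big).
$$
Since $0\le m\le1$, we get $\langle F''\rangle\le\partial_xu\le\langle F''+F'^2\rangle-u^2$. Backward induction from $u(1,\cdot)=\tanh$ gives
$$
0<\partial_xu\le1-u^2.\tag{3}
$$
In particular, $|u|\le1$ and $u$ is $1$-Lipschitz in $x$. Differentiating further, the same induction shows that all $x$-derivatives of $u$ are bounded and continuous.

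On each strip $[t_j,t_{j+1}]\times\mathbb R$, the function $v=e^{m\Phi}$ (or $v=\Phi$ if $m=0$) solves $\partial_tv+\frac12\xi''\partial_x^2v=0$. Thus $\Phi$ and $u$ are $C^{1,2}$ on each strip. Away from the times $t_j$ they satisfy
$$
\partial_t\Phi+\tfrac12\xi''\partial_x^2\Phi=-\tfrac12w_\mu u^2,\qquad
\partial_tu+\tfrac12\xi''\partial_x^2u=-w_\mu u\,\partial_xu.\tag{4}
$$
The usual Itô formula applies to both functions, one strip at a time.

### Martingales

Let $\mathcal M$ be the set of martingales with $|\alpha_1|\le1$ almost surely. All other bounded martingales have $J=-\infty$. Write $\|\alpha\|=(\mathbf E\alpha_1^2)^{1/2}$. The map $\alpha\mapsto\alpha_1$ identifies $\mathcal M$ with a closed subset of $L^2(\mathcal F_1)$, so $\mathcal M$ is complete. For $\alpha,\beta\in\mathcal M$,
$$
|\mathbf E\alpha_t^2-\mathbf E\beta_t^2|\le2\,\mathbf E|\alpha_t-\beta_t|\le2\|\alpha-\beta\|.\tag{5}
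$$
Since also $B_1\in L^2$ and $\phi^*$ is continuous on $[-1,1]$, the functional $J$ is continuous on $\mathcal M$.

No path regularity is assumed. Inside time integrals, $\alpha$ denotes the $L^2(dt\otimes\mathbf P)$ limit of the step processes $\alpha_{\lfloor nt\rfloor/n}$. Orthogonality of increments gives $\int_0^1\mathbf E(\alpha_t-\alpha_{\lfloor nt\rfloor/n})^2dt\le1/n$. Hence this limit exists, can be chosen progressive, and equals $\alpha_t$ almost surely for almost every $t$.

To each $\mu$ we attach a martingale $\alpha^\mu$. Let $X=X^\mu$ be the strong solution of the following equation, whose drift is bounded and Lipschitz in space, and set
$$
X_t=h+\int_0^tw_\mu(s)\,u(s,X_s)\,ds+B_t,\qquad\alpha^\mu_t=u(t,X_t).\tag{6}
$$
Itô's formula and (4) give
$$
\alpha_t^\mu=u(0,h)+\int_0^t\partial_xu(s,X_s)\,dB_s,\tag{7}
$$
so $\alpha^\mu\in\mathcal M$.

Finally, define
$$
\Gamma(\mu,\alpha)=\mathbf E\big[\alpha_1B_1-\phi^*(\alpha_1)\big]+\frac12\int_0^1w_\mu(t)\big(\mathbf E\alpha_t^2-t\big)\,dt .
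$$
For $\alpha\in\mathcal M$, the map $q\mapsto\Gamma(\delta_q,\alpha)$ is continuous. By the definition of $J$ and Fubini's theorem,
$$
J(\alpha)=\min_{q\in[0,1]}\Gamma(\delta_q,\alpha)\le\int\Gamma(\delta_q,\alpha)\,\mu(dq)=\Gamma(\mu,\alpha).\tag{8}
$$

## 3. Proof of Theorem 1

**Lemma 2.** *For every $\mu$ and every $\alpha\in\mathcal M$,*
$$
\Gamma(\mu,\alpha^\mu)=\mathcal P(\mu)\qquad\text{and}\qquad
\Gamma(\mu,\alpha)\le\mathcal P(\mu)-\frac1K\|\alpha-\alpha^\mu\|^2 .
$$

*Proof.* Write $w=w_\mu$, and set
$$
Y_t=h+\int_0^tw(s)\,\alpha_s\,ds+B_t,\qquad\eta_t=\alpha_t-u(t,Y_t).
$$
By Itô's formula and (4), the drift of $\Phi(t,Y_t)$ is $w(\alpha u-\frac12u^2)=\frac12w(\alpha^2-\eta^2)$. Since $u$ is bounded, the stochastic integral has mean zero, so
$$
\mathbf E\,\phi(Y_1-h)=\Phi(0,h)+\frac12\,\mathbf E\int_0^1w\,(\alpha^2-\eta^2)\,dt .
$$
The martingale property $\mathbf E[\alpha_1\alpha_t]=\mathbf E\alpha_t^2$ gives
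$$
\mathbf E\big[\alpha_1(Y_1-h)\big]=\mathbf E[\alpha_1B_1]+\mathbf E\int_0^1w\,\alpha^2\,dt .
$$
Let $R(a,x)=\phi(x)+\phi^*(a)-ax$. Subtracting the two displays and adding $\mathbf E\phi^*(\alpha_1)$, we obtain
$$
\mathcal P(\mu)-\Gamma(\mu,\alpha)=\mathbf E\Big[R(\alpha_1,Y_1-h)+\frac12\int_0^1w\,\eta^2\,dt\Big].\tag{9}
$$

If $\alpha=\alpha^\mu$, then $Y=X$, $\eta=0$ and $\alpha_1=\phi'(Y_1-h)$. Convexity of $\phi$ gives $R(\phi'(x),x)=0$, so (9) vanishes. This proves the first claim.

For the second claim, take $b=a-\phi'(x)$. Since $\phi''\le1$,
$$
\phi^*(a)\ge a(x+b)-\phi(x+b)\ge ax-\phi(x)+\tfrac12b^2 .
$$
Thus $R(\alpha_1,Y_1-h)\ge\frac12\eta_1^2$, and (9) yields
$$
\mathbf E\Big[\eta_1^2+\int_0^1w\,\eta^2\,dt\Big]\le2\big(\mathcal P(\mu)-\Gamma(\mu,\alpha)\big).\tag{10}
$$
Since $u$ is $1$-Lipschitz in $x$,
$$
|Y_t-X_t|\le\int_0^tw(s)\big(|\eta_s|+|Y_s-X_s|\big)\,ds .
$$
As $\int_0^1w\le T$, Gronwall's lemma gives $|Y_1-X_1|\le e^T\int_0^1w|\eta|\,dt$. By the Cauchy–Schwarz inequality,
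$$
|\alpha_1-\alpha_1^\mu|^2\le\big(|\eta_1|+|Y_1-X_1|\big)^2\le(1+Te^{2T})\Big(\eta_1^2+\int_0^1w\,\eta^2\,dt\Big).
$$
Take expectations and use (10). ∎

Define the duality gap $\Delta(\mu)=\mathcal P(\mu)-J(\alpha^\mu)$. It is nonnegative by Lemma 2 and (8). Let $C=1+KT^2$.

**Lemma 3.** *For every $\mu$, we have $\Delta(\mu)^2\le C\,(\mathcal P(\mu)-f)$.*

*Proof.* Choose $q$ with $J(\alpha^\mu)=\Gamma(\delta_q,\alpha^\mu)$. For $\alpha\in\mathcal M$, put
$$
L(\alpha)=\Gamma(\delta_q,\alpha)-\Gamma(\mu,\alpha)=\frac12\int_0^1(w_{\delta_q}-w_\mu)(t)\big(\mathbf E\alpha_t^2-t\big)\,dt .
$$
Then $L(\alpha^\mu)=-\Delta(\mu)$. Since $|w_{\delta_q}-w_\mu|\le\xi''$, we have $|L|\le T/2$, and $L$ is $T$-Lipschitz by (5).

For $\varepsilon\in[0,1]$, the measure $\nu=(1-\varepsilon)\mu+\varepsilon\delta_q$ is again finitely supported. Put $r=\|\alpha^\nu-\alpha^\mu\|$. By (2), and by Lemma 2 applied first to $\nu$ and then to $\mu$,
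$$
\begin{aligned}
f\le\mathcal P(\nu)&=\Gamma(\mu,\alpha^\nu)+\varepsilon L(\alpha^\nu)\\
&\le\mathcal P(\mu)-\frac{r^2}K-\varepsilon\Delta(\mu)+\varepsilon Tr\\
&\le\mathcal P(\mu)-\varepsilon\Delta(\mu)+\frac{C\varepsilon^2}4 .
\end{aligned}
$$
The last step uses $\varepsilon Tr-r^2/K\le KT^2\varepsilon^2/4$. Now take $\varepsilon=2\Delta(\mu)/C$, which is at most $T/C\le1$. ∎

*Proof of Theorem 1.* By (2), there are finitely supported measures $\mu_n$ with $\mathcal P(\mu_n)\to f$. Put $\alpha^n=\alpha^{\mu_n}$. Lemma 3 gives $J(\alpha^n)\to f$. By Lemma 2 and (8),
$$
\|\alpha-\alpha^n\|^2\le K\big(\mathcal P(\mu_n)-J(\alpha)\big)\qquad\text{for all }\alpha\in\mathcal M.\tag{11}
$$
Taking $\alpha=\alpha^k$ shows that $(\alpha^n)$ is Cauchy. Let $\bar\alpha\in\mathcal M$ be its limit. Continuity of $J$ gives $J(\bar\alpha)=f$.

Letting $n\to\infty$ in (11) proves (1) on $\mathcal M$. Outside $\mathcal M$, (1) holds because $J=-\infty$. Finally, (1) shows that $J(\alpha)\le f$ for every bounded martingale $\alpha$, with equality only if $\alpha=\bar\alpha$. ∎

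## 4. The saddle point and the RSB lower bound

This section is not needed for Theorem 1. It recovers Theorems 2 and 3 of [12], together with the uniqueness of the Parisi measure, due to Auffinger and Chen [1].

These statements involve $\Phi_\mu$ for an arbitrary probability measure $\mu$ on $[0,1]$. We therefore quote the well-posedness of the Parisi equation [10, Theorem 4 and Lemma 16]:

> The first equation in (4), with $u=\partial_x\Phi$ and $\Phi(1,\cdot)=\log\cosh$, has a unique continuous weak solution $\Phi_\mu$ with bounded $x$-derivative. Its $x$-derivatives of every positive order are bounded and continuous, and solve the differentiated equations weakly. Moreover, $|u|<1$ and $0<\partial_xu\le1$.

Itô's formula still applies to $v=\Phi_\mu$ and to $v=u$. Indeed, by (4), $v(\cdot,x)$ is a primitive of a right-continuous function that is bounded uniformly in $x$. The averages $v_n(t,x)=n\int_t^{t+1/n}v(s\wedge1,x)\,ds$ are $C^{1,2}$ and converge uniformly to $v$. The derivatives $\partial_tv_n$, $\partial_xv_n$ and $\partial_x^2v_n$ converge boundedly and pointwise for $t<1$, so Itô's formula passes to the limit.

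Hence $\mathcal P(\mu)$, $\alpha^\mu$ and $\Delta(\mu)$ are defined for every $\mu$, and (7), (8) and Lemma 2 hold with the same proofs. Writing
$$
g_\alpha(t)=\int_t^1\xi''(s)\big(\mathbf E\alpha_s^2-s\big)\,ds,
$$
we get from (8) and Lemma 2 that
$$
\Delta(\mu)=\frac12\int\big(g_{\alpha^\mu}-\min g_{\alpha^\mu}\big)\,d\mu.\tag{12}
$$
We exclude the case $\xi\equiv0$, in which $\mathcal P$ is constant.

**Theorem 4.** *Suppose $\xi\not\equiv0$. Let $\mu$ range over all probability measures on $[0,1]$, and $\alpha$ over all bounded martingales.*

*(a) For every $\mu$,*
$$
\frac{\Delta(\mu)^2}{C}\le\mathcal P(\mu)-f\le\Delta(\mu),\qquad
\|\alpha^\mu-\bar\alpha\|^2\le K\big(\mathcal P(\mu)-f\big).
$$

*(b) The functional $\mathcal P$ has a unique minimizer $\bar\mu$, and*
$$
f=\Gamma(\bar\mu,\bar\alpha)=\inf_\mu\sup_\alpha\Gamma(\mu,\alpha)=\sup_\alpha\inf_\mu\Gamma(\mu,\alpha).
$$

*(c) We have $\Delta(\mu)=0$ if and only if $\mu=\bar\mu$. A pair $(\mu,\alpha)$ equals $(\bar\mu,\bar\alpha)$ if and only if $\alpha=\alpha^\mu$ and the support of $\mu$ consists of minimizers of $g_\alpha$.*

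*Proof.* (a) By (8), $\Gamma(\mu,\bar\alpha)\ge J(\bar\alpha)=f$. Lemma 2 then gives the bound on $\|\alpha^\mu-\bar\alpha\|$. In particular, $\mathcal P\ge f$ on all probability measures. The proof of Lemma 3 therefore applies to every $\mu$ and gives the first inequality. The remaining inequality says that $J(\alpha^\mu)\le f$, which follows from Theorem 1.

(b) By Lemma 2 and (8), $\mathcal P=\sup_{\alpha\in\mathcal M}\Gamma(\cdot,\alpha)$ is a supremum of weakly continuous functions. It is thus lower semicontinuous on a compact space and attains its infimum $f$. By (a), every minimizer $\bar\mu$ satisfies $\alpha^{\bar\mu}=\bar\alpha$. Hence, for all $\mu$ and $\alpha$,
$$
\Gamma(\bar\mu,\alpha)\le\Gamma(\bar\mu,\bar\alpha)=f=J(\bar\alpha)\le\Gamma(\mu,\bar\alpha).
$$
This gives the stated identities.

For uniqueness we use a variance computation, as in [10]. Let $\mu$ and $\nu$ be minimizers. The continuous martingales $\alpha^\mu$ and $\alpha^\nu$ coincide, so $X_1^\mu=X_1^\nu$ because $\tanh$ is injective. Put $\kappa(t)=\int_t^1(w_\mu-w_\nu)\,ds$. By (6), (7) and integration by parts,
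$$
0=\int_0^1(w_\mu-w_\nu)\,\alpha^\mu_t\,dt
=\kappa(0)\,\partial_x\Phi_\mu(0,h)+\int_0^1\kappa(t)\,\partial_x^2\Phi_\mu(t,X_t^\mu)\,dB_t .
$$
The stochastic integral therefore has variance zero. Since $\partial_x^2\Phi_\mu>0$, and $\xi''>0$ on $(0,1]$, Itô's isometry forces $\kappa\equiv0$. Thus $\mu[0,t]=\nu[0,t]$ for almost every $t$, and $\mu=\nu$.

(c) By (a), $\Delta(\mu)=0$ if and only if $\mathcal P(\mu)=f$, that is, $\mu=\bar\mu$. By (12) and the continuity of $g_{\alpha^\mu}$, the condition $\Delta(\mu)=0$ is also equivalent to the support of $\mu$ consisting of minimizers of $g_{\alpha^\mu}$. Since $\alpha^{\bar\mu}=\bar\alpha$, the claim follows. ∎

## References

Theorem and lemma numbers refer to the arXiv versions.

1. A. Auffinger and W.-K. Chen, *The Parisi formula has a unique minimizer*, Comm. Math. Phys. 335 (2015). arXiv:1402.5132.
2. J. Boursier and J.-C. Mourrat, *Free energy of non-convex multi-species Ising spin glasses with external fields*, arXiv:2610.18350.
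3. A. Bovier and A. Klimovsky, *The Aizenman–Sims–Starr and Guerra's schemes for the SK model with multidimensional spins*, Electron. J. Probab. 14 (2009).
4. H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine and J.-C. Mourrat, *One-sided large deviations for the ground-state energy of spin glasses*, arXiv:2603.06368.
5. H.-B. Chen, V. Issa and J.-C. Mourrat, *The convex structure of the Parisi formula for multi-species spin glasses*, arXiv:2508.06397.
6. W.-K. Chen, *Variational representations for the Parisi functional and the two-dimensional Guerra–Talagrand bound*, Ann. Probab. 45 (2017). arXiv:1501.06635.
7. M. Frank and P. Wolfe, *An algorithm for quadratic programming*, Naval Res. Logist. Quart. 3 (1956).
8. F. Guerra, *Broken replica symmetry bounds in the mean field spin glass model*, Comm. Math. Phys. 233 (2003).
9. V. Issa, *A Hopf-like formula for mean-field spin glass models*, arXiv:2410.08754.
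10. A. Jagannath and I. Tobasco, *A dynamic programming approach to the Parisi functional*, Proc. Amer. Math. Soc. 144 (2016). arXiv:1502.04398.
11. A. Jagannath and I. Tobasco, *Some properties of the phase diagram for mixed $p$-spin glasses*, Probab. Theory Related Fields 167 (2017). arXiv:1504.02731.
12. J.-C. Mourrat, *Un-inverting the Parisi formula*, arXiv:2308.10715.
13. D. Panchenko, *The Parisi formula for mixed $p$-spin models*, Ann. Probab. 42 (2014).
14. M. Talagrand, *The Parisi formula*, Ann. of Math. 163 (2006).
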